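# A short proof of the hierarchy of chip-firing lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnien proved that chip-firing games on mutating graphs generate the same lattices as games on fixed directed graphs. She also proved that undirected games generate strictly fewer lattices, but more than the distributive ones. We give a short, self-contained proof. One formula turns any convergent game into a system of linear thresholds. A second formula makes an acyclic system symmetric. These replace the iterated vertex splitting and the edge-reversal algorithm of the earlier proofs. The only outside result used is Birkhoff's representation theorem.

## 1. The theorem

All lattices are finite, and $\mathbb N=\{0,1,2,\dots\}$.

A **mutating chip-firing game** (MCFG) has a finite vertex set $V$, initial chips $\sigma:V\to\mathbb N$, and numbers $d_i(u,v)\in\mathbb N$ for $i\ge0$. After $u$ has fired $i$ times, it has $d_i(u,v)$ edges to $v$. Loops are allowed. Its outdegree is then $d_i(u)=\sum_v d_i(u,v)$. It may *fire* if $d_i(u)>0$ and it holds at least $d_i(u)$ chips. Firing sends one chip along each outgoing edge.

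There are three special cases.

- A **chip-firing game** (CFG) has $d_i=d$ independent of $i$.
- An **abelian sandpile model** (ASM) is a CFG with a sink $\bot$ of outdegree $0$ and with $d(u,v)=d(v,u)$ for all $u,v\ne\bot$.
- An **acyclic CFG** (ACFG) is a CFG whose graph has no directed cycle.

As in [3, 7], a *position* consists of the chips, the current graph and the remaining mutations. For a CFG, this amounts to the chip distribution. We consider only *convergent* games, in which some legal firing sequence is *terminating*: it ends in a position where nothing can fire.

The *configuration space* of a game is its set of reachable positions, ordered by reachability. Two games are *equivalent* if these spaces are isomorphic. A game is *simple* if no legal sequence fires a vertex twice. Write $L(X)$ for the class of configuration spaces of games of type $X$, up to isomorphism.

Let $\mathrm D$ be the class of distributive lattices. Let $\mathrm{ULD}$ be the class of upper locally distributive lattices: those in which the interval from any element to the join of its upper covers is Boolean.

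**Theorem.**

1. We have
$$\mathrm D\subsetneq L(\mathrm{ACFG})\subsetneq L(\mathrm{ASM})\subsetneq L(\mathrm{CFG})=L(\mathrm{MCFG})\subsetneq \mathrm{ULD}.$$
2. Every MCFG is equivalent to a simple CFG. Every ASM and every ACFG is equivalent to a simple ASM.
3. A simple ACFG with $p$ vertices and $q$ adjacent pairs can be converted into an equivalent ASM in $O(p+q)$ arithmetic operations, on integers of polynomial bit length.

## 2. Earlier proofs and what is new

That configuration spaces are ULD lattices goes back to Björner, Lovász and Shor [2], Eriksson [3], and Latapy and Phan [6]. The simplest earlier proof of the hierarchy that I know is spread over three papers.

**Magnien, Phan and Vuillon [8]** proved $\mathrm D\subsetneq L(\mathrm{CFG})\subsetneq\mathrm{ULD}$. They make a CFG simple by repeatedly doubling the game and splitting a vertex into two copies that fire alternately.

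**Magnien [7]** proved the main result considered here:
$$\mathrm D\subsetneq L(\mathrm{ASM})\subsetneq L(\mathrm{CFG})=L(\mathrm{MCFG}).$$
She extends vertex splitting to mutating graphs, then removes the mutations by a second construction. She converts a simple ACFG into an ASM by a three-stage algorithm that first computes the whole configuration space, which can be exponentially large. Her separation of ASMs from CFGs needs a separate argument to exclude non-simple games.

**Pham and Phan [9]** characterized the classes for fixed graphs by linear inequalities indexed by meet-irreducibles, and found a smaller lattice in $L(\mathrm{CFG})\setminus L(\mathrm{ASM})$. They also proved $L(\mathrm{ACFG})\subsetneq L(\mathrm{ASM})$, by reducing to the simple acyclic games treated in [7]. Their criterion for CFGs relies on the splitting theorem of [8] and on the structure theory of ULD lattices.

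**The contribution of this note is the proof; the hierarchy itself is known.** Two steps are new, to my knowledge.

- Formula (1) below handles repeated firings, loops and mutations in a single step. It preserves acyclicity and symmetry, so non-simple games need no further treatment anywhere.
- Formula (3) replaces the edge-reversal algorithm. It is verified by rounding down one number, and it never uses the configuration space.

The supporting ideas are known, and I reprove them in full. Lemma 1 is standard antimatroid theory (compare [4, 9]), and Lemma 2 is the usual least action argument (compare [2, 3]). Treating "the $i$-th firing of $v$" as an object is also standard; see [5]. Lemma 4 uses the grounding idea of [7], in essentially the form of [9]. Examples A and D come from [8], and Examples B and C use lattices from [7].

## 3. Feasible sets

Let $E$ be a finite set with a rule that says when a set $S\subseteq E$ *enables* an element $e$. Assume the rule is monotone: if $S$ enables $e$, so does every superset of $S$. A set is **feasible** if it can be listed so that each element is enabled by the set of its predecessors. Let $\mathcal F$ be the family of feasible sets, ordered by inclusion. For $e\notin S$, write $S+e=S\cup\{e\}$.

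**Lemma 1.**

(a) $\mathcal F$ is a ULD lattice whose join is union. The upper covers of $S\in\mathcal F$ are the sets $S+e$ with $e$ enabled by $S$.

(b) Every isomorphism $\varphi:\mathcal F\to\mathcal F'$ between two such lattices is induced by a bijection $\bigcup\mathcal F\to\bigcup\mathcal F'$.

*Proof.* (a) Let $S,T\in\mathcal F$. Add the elements of $T\setminus S$ to $S$ in the order of a listing of $T$. By monotonicity, each is enabled when it is added. So $S\cup T\in\mathcal F$, and the case $S\subseteq T$ gives the description of covers. Since $\emptyset\in\mathcal F$, we have a lattice.

If $A$ is the set of elements outside $S$ that $S$ enables, then every set between $S$ and $S\cup A$ is feasible. This is the ULD property.

(b) For a cover $S\subset S+e$, write $\varphi(S+e)=\varphi(S)+e'$. Let $T\subset T+e$ be another cover adding $e$, and put $U=S\cup T$. Since $\varphi$ preserves unions,
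$$\varphi(U+e)=\varphi(U)\cup\varphi(S+e)=\varphi(U)\cup\{e'\}.$$
So $e'$ is the unique element of $\varphi(U+e)\setminus\varphi(U)$. The same computation applies to $T$, so $e'=\pi(e)$ depends only on $e$. Induction along a listing gives $\varphi(S)=\pi(S)$ and $|\varphi(S)|=|S|$. Taking $S=\bigcup\mathcal F$ shows that $\pi$ is a bijection. ∎

A **threshold system** on $E$ consists of weights $w:E\times E\to\mathbb N$ with $w(e,e)=0$, and thresholds $t:E\to\mathbb N$. Its rule is
$$S\text{ enables }e\quad\Longleftrightarrow\quad w(S,e):=\sum_{f\in S}w(f,e)\ \ge\ t(e).$$
The system is *symmetric* if $w(e,f)=w(f,e)$ for all $e,f$. It is *acyclic* if $E$ has a linear order in which $w(e,f)>0$ implies $e<f$.

## 4. Games and threshold systems

The *count vector* of a firing sequence records how often each vertex fires.

**Lemma 2.** Let $n$ be the count vector of a terminating sequence of an MCFG. Every legal sequence has count vector at most $n$. Two legal sequences reach the same position if and only if their count vectors agree.

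*Proof.* Suppose a legal sequence exceeds $n$, and consider the moment just before it first does so, by firing $v$. Then $v$ has fired exactly $n(v)$ times, and every other vertex $u$ at most $n(u)$ times. Compared with the terminal position, $v$ has the same outgoing edges, has sent the same number of chips, and has received no more. So $v$ cannot fire, a contradiction.

It follows that every legal sequence extends to a terminating one, and that all terminating sequences have count vector $n$. Two sequences reaching the same position have a common terminating continuation, so their count vectors agree. Conversely, the count vector determines all chips sent and all mutations made. ∎

**Lemma 3.** The configuration space of an MCFG is isomorphic to the lattice of a threshold system. The system can be chosen acyclic for an ACFG, and symmetric for an ASM.

*Proof.* Take one element for each firing:
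$$E=\{(v,i):0\le i<n(v)\}.$$
By Lemma 2, we may identify the position with count vector $x$ with the set
$$S_x=\{(v,i):0\le i<x(v)\}\subseteq E.$$
In this position, the number of chips that $v$ has received from other vertices is
$$r_v(x)=\sum_{u\ne v}\ \sum_{j<x(u)}d_j(u,v).$$
If $x(v)=n(v)$, then $v$ cannot fire. If $x(v)=i<n(v)$, then $d_i(v)>0$, and $v$ can fire exactly when $r_v(x)\ge c(v,i)$, where
$$c(v,i)=\max\Big\{0,\ d_i(v)-\sigma(v)+\sum_{u\ne v}\sum_{j<i}d_j(v,u)\Big\}.$$

Choose an integer $M$ larger than every $r_v(n)$, and set
$$
w\big((u,j),(v,i)\big)=
\begin{cases}
d_j(u,v)&\text{if }u\ne v,\\
M&\text{if }u=v,\ j<i,\\
0&\text{if }u=v,\ j\ge i,
\end{cases}
\qquad t(v,i)=iM+c(v,i). \tag{1}
$$
Let $(v,i)\in E\setminus S_x$, so that $i\ge x(v)$. Then
$$w\big(S_x,(v,i)\big)=x(v)M+r_v(x),\qquad 0\le r_v(x)<M. \tag{2}$$
This is at least $t(v,i)$ exactly when $i=x(v)$ and $r_v(x)\ge c(v,i)$. Thus adding an enabled element to $S_x$ is the same as making a legal firing. By induction from the empty set, the feasible sets are exactly the sets $S_x$ of reachable positions. By Lemma 1(a), inclusion is reachability.

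For an ACFG, order $V$ topologically and $E$ lexicographically. Then (1) is acyclic.

For an ASM, use weight $M$ also when $u=v$ and $j>i$. These weights do not occur in (2), so the argument is unchanged. The system is now symmetric, because $\bot$ contributes no element to $E$. ∎

**Lemma 4.** The lattice of a threshold system is isomorphic to the configuration space of a simple CFG. This game is an ACFG if the system is acyclic, and an ASM if the system is symmetric.

*Proof.* Put $K=1+\sum_{e,f}w(e,f)+\sum_e t(e)$. Use the vertex set $E\cup\{\bot\}$, where $\bot$ is a new sink with no chips. Give each $e\in E$ exactly $w(e,f)$ edges to each $f\in E$, and enough edges to $\bot$ to make its outdegree $K$. Place $K-t(e)$ chips on $e$.

Suppose the vertices of $S$ have each fired once, and no others have fired. A vertex $e\in S$ holds $w(S,e)-t(e)<K$ chips, so it cannot fire again. A vertex $e\in E\setminus S$ holds $K-t(e)+w(S,e)$ chips, so it can fire exactly when $S$ enables it.

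Hence the game is simple, and its legal sequences are the listings of feasible sets. Lemmas 1(a) and 2 give the isomorphism. The edge multiplicities within $E$ are the weights, which gives the last assertion. ∎

## 5. Making an acyclic system symmetric

**Lemma 5.** Every acyclic threshold system has the same enabling rule as some symmetric threshold system.

*Proof.* Number the elements $1,\dots,m$ so that $w(i,j)=0$ for $i\ge j$. Put $B=1+\sum_{i,j}w(i,j)$, and define
$$w'(i,j)=w'(j,i)=B^{m-j}\,w(i,j)\quad(i<j),\qquad t'(j)=B^{m-j}\,t(j). \tag{3}$$
For every set $S$ and every $j$,
$$\frac{w'(S,j)}{B^{m-j}}=w(S,j)+\sum_{k\in S,\ k>j}\frac{w(j,k)}{B^{k-j}}.$$
The last sum lies in $[0,1)$, while $w(S,j)$ and $t(j)$ are integers. Therefore $w'(S,j)\ge t'(j)$ if and only if $w(S,j)\ge t(j)$. ∎

## 6. Proof of the theorem

### The inclusions and part 2

By Lemmas 3 and 4, both $L(\mathrm{MCFG})$ and $L(\mathrm{CFG})$ equal the class of lattices of threshold systems. Likewise, $L(\mathrm{ASM})$ corresponds to symmetric systems and $L(\mathrm{ACFG})$ to acyclic systems. Lemmas 5 and 1(a) now give
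$$L(\mathrm{ACFG})\subseteq L(\mathrm{ASM})\subseteq L(\mathrm{CFG})=L(\mathrm{MCFG})\subseteq\mathrm{ULD}.$$
Part 2 follows as well, since Lemma 4 always produces a simple game.

Birkhoff's theorem [1] says that every finite distributive lattice is isomorphic to the lattice of down-sets of a finite poset. On that poset, put $w(e,f)=1$ if $e<f$ and $w(e,f)=0$ otherwise, and put $t(f)=|\{e:e<f\}|$. This system is acyclic, and its feasible sets are the down-sets. So $\mathrm D\subseteq L(\mathrm{ACFG})$.

### Strictness

Each example below is a monotone rule on a set $E$ that is itself feasible. Suppose its lattice is isomorphic to that of a threshold system. Delete the elements of the system that lie in no feasible set, and rename the rest by Lemma 1(b). This preserves symmetry and acyclicity, and the two families of feasible sets become equal. By Lemma 1(a), for every feasible $S$ and every $e\notin S$,
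$$S\text{ enables }e\text{ in the example}\quad\Longleftrightarrow\quad w(S,e)\ge t(e).$$
Call such a pair $(w,t)$ a *representation* of the example. Call an element *free* if it is always enabled.

**A. $\mathrm D\ne L(\mathrm{ACFG})$.** Let $a,b$ be free, and let $e$ be enabled by either of them. This is an acyclic threshold system, with $w(a,e)=w(b,e)=t(e)=1$ and all other values $0$. Its lattice is not distributive: for $X=\{a,e\}$,
$$X\wedge\big(\{a\}\vee\{b,e\}\big)=X,\qquad \big(X\wedge\{a\}\big)\vee\big(X\wedge\{b,e\}\big)=\{a\}.$$

For the next two examples, let $R_k$ have elements $a_i,b_i$ for $i\in\mathbb Z/k$. Each $a_i$ is free, and $b_i$ is enabled by either $a_i$ or $b_{i-1}$. This is the threshold system with
$$w(a_i,b_i)=w(b_i,a_i)=w(b_{i-1},b_i)=t(b_i)=1$$
and all other values $0$.

**B. $L(\mathrm{ACFG})\ne L(\mathrm{ASM})$.** The system $R_2$ is symmetric. Of the feasible sets $\{a_{i-1},b_{i-1}\}$ and $\{a_{i-1}\}$, only the first enables $b_i$. So every representation has both $w(b_0,b_1)>0$ and $w(b_1,b_0)>0$. No representation is acyclic.

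**C. $L(\mathrm{ASM})\ne L(\mathrm{CFG})$.** In $R_3$, the sets $\{a_{i-1},b_{i-1}\}$ and $\{a_{i-1},a_{i+1},b_{i+1}\}$ are feasible, and only the first enables $b_i$. Cancelling the common term $w(a_{i-1},b_i)$, we see that every representation satisfies
$$w(b_{i-1},b_i)>w(a_{i+1},b_i)+w(b_{i+1},b_i)\ge w(b_{i+1},b_i).$$
A symmetric representation would therefore have
$$w(b_0,b_1)>w(b_1,b_2)>w(b_2,b_0)>w(b_0,b_1),$$
which is impossible.

**D. $L(\mathrm{CFG})\ne\mathrm{ULD}$.** Let $a,a',b,b'$ be free, and let $e$ be enabled by the sets containing $\{a,a'\}$ or $\{b,b'\}$. The lattice is ULD by Lemma 1(a). A representation would give
$$2t(e)\le w(\{a,a'\},e)+w(\{b,b'\},e)=w(\{a,b\},e)+w(\{a',b'\},e)<2t(e),$$
which is impossible. This completes part 1.

### Part 3

Store edge multiplicities as integers. In a simple ACFG, one pass in topological order finds the vertices that fire. On these vertices, (1) reduces to $w=d$ and $t(v)=\max\{0,d(v)-\sigma(v)\}$.

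Apply (3), then the construction of Lemma 4. Computing the powers of $B$ takes at most $p$ multiplications. Everything else takes a bounded number of operations per vertex and per adjacent pair. The largest scaling factor is at most $B^p$, so all integers have bit length polynomial in the input size. ∎
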